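\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
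\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Fractional DDSDEs: the sharp threshold]{Distribution dependent SDEs with additive fractional noise: the sharp threshold for the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strong well-posedness of distribution dependent SDEs driven by an additive fractional Brownian motion of Hurst parameter $H\in(0,1)$, for a class of drifts which may lose derivatives in the measure argument. The class contains
\[
B(\mu)=f\ast\mu+g,\qquad f\in B^\theta_{\infty,\infty},\ \ \theta>1-\frac1H,\qquad g\in B^\beta_{\infty,\infty},\ \ \beta>1-\frac1{2H},
\]
and the initial law is arbitrary. Galeati, Harang and Mayorcas required $\theta>1-1/(2H)$; in the larger range existence was known for $g=0$, and uniqueness was open. The new threshold is exact: in dimension $d\geq2$ we construct a kernel with $\theta=1-1/H$ for which uniqueness in law fails. The main tool is a Lipschitz estimate, in Besov norms, for the law of a singular SDE as a function of its drift.
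\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

This paper concerns the distribution dependent SDE (DDSDE)
\begin{equation}\label{eq:DDSDE}
X_t=\xi+\int_0^t B_s(\mu_s)(X_s)\dd s+W_t,\qquad \mu_t=\cL(X_t),\qquad t\in[0,T],
\end{equation}
in $\RR^d$. Here $W$ is a fractional Brownian motion (fBm) of Hurst parameter $H\in(0,1)$, the initial condition $\xi$ is independent of $W$, and $B_t(\mu)$ may be a distribution in space. The basic example is
\begin{equation}\label{eq:conv}
B_t(\mu)=f_t\ast\mu+g_t.
\end{equation}
It describes one particle of an infinite population which interacts through the kernel $f$ and moves in the external field $g$; see \cite{CDFM} for the mean field limit with Lipschitz data. We ask how singular the interaction can be.

Write $\cC^\alpha=B^\alpha_{\infty,\infty}$. The standard SDE
\begin{equation}\label{eq:SDE}
X_t=\xi+\int_0^t b_s(X_s)\dd s+W_t
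\end{equation}
is strongly well-posed for $b\in\cC^\alpha$ with $\alpha>1-1/(2H)$, by the work of Catellier and Gubinelli \cite{CG}. Galeati, Harang and Mayorcas \cite[Theorem 2.4]{GHM} carried this over to \eqref{eq:DDSDE}. They assume that $\mu\mapsto B_t(\mu)$ is bounded in $\cC^\alpha$ and Lipschitz from a Wasserstein space to $\cC^{\alpha-1}$, with constants that are $L^q$ in time, where for $H\leq1/2$
\begin{equation}\label{eq:GHM}
\alpha>1-\frac1{2H}+\frac1{qH};
\end{equation}
for $H>1/2$ they take $\alpha>1-1/(2H)$ and add H\"older continuity in time. In \eqref{eq:conv} the same regularity is thus asked of $f$ and of $g$. Later work has clarified the picture as follows.
\begin{enumerate}[label=\arabic*.]
\item Galeati and Gerencs\'er \cite{GG} replaced \eqref{eq:GHM} by $\alpha>1-1/((q'\vee2)H)$ for all $H$; see also \cite{Han} for an approach by relative entropy. For time-independent data the threshold is still $1-1/(2H)$, whereas scaling only suggests $1-1/H$.
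\item For the external field, $1-1/(2H)$ is a real barrier. Hess-Childs and Rowan \cite{HCR} showed that, below it, pathwise uniqueness for \eqref{eq:SDE} fails for some $b\in L^\infty_T\cC^\alpha$ when $d=2$ and $H\geq1/2$; they proved a strong instability when $H<1/2$. Uniqueness in law can survive \cite{BM}, and more is true for drifts in Lebesgue spaces \cite{BLM}.
\item The kernel should behave better, since $\mu_t$ is regular. For Brownian and stable noise this was established through the Fokker--Planck equation by Chaudru de Raynal, Jabir and Menozzi \cite{CJM}. For fBm, Hao, R\"ockner and Zhang \cite{HRZ} obtained weak well-posedness for the planar Biot--Savart kernel when $H<1/2$.
\item The closest result to ours is due to Anzeletti, Galeati, Richard and Tanr\'e \cite[Theorems 1.6 and 1.7]{AGRT}. For $g=0$ they proved \emph{existence} whenever $f\in L^\infty_T\cC^\theta$ with $\theta>1-1/H$. They proved \emph{uniqueness} when $f\in L^\infty_TB^\vartheta_{p,\infty}$ with $\vartheta>1-1/(2H)$ and $\vartheta-d/p>1-1/H$, provided that $\xi$ has a bounded density. They left the case of general $\xi$ as an open problem.
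\end{enumerate}

We extend the main theorem of \cite{GHM} to drifts that are only controlled by a Besov norm of order $\sigma\geq0$ of the measure (Theorem \ref{thm:main}). The results of \cite{GHM,GG} correspond to $\sigma=0$. For \eqref{eq:conv} we obtain strong existence, pathwise uniqueness, uniqueness in law and Lipschitz stability, for every initial law, as soon as
\[
f\in L^q_T\cC^\theta,\qquad \theta>1-\frac1{q'H},\qquad q\in(1,\infty],
\]
and $g$ is in the range of \cite{GG} (Theorem \ref{thm:conv}). This is the whole subcritical range. We then show that it cannot be enlarged (Theorem \ref{thm:sharp}). In particular, for $d\geq2$ and time-independent kernels, \emph{uniqueness holds for all $f\in\cC^\theta$ and all initial laws if and only if $\theta>1-1/H$.}

Let us explain the mechanism, for time-independent data. Let $X^1,X^2$ solve \eqref{eq:SDE} with drifts $b^1,b^2\in L^2_T\cC^\alpha$, $\alpha>1-1/(2H)$, and the same $\xi$. By \cite{GHM,GG}, the difference $Y=X^1-X^2$ is controlled by $b^1-b^2$ in $\cC^{\alpha-1}$. The resulting Wasserstein bound controls $\mu^1_t-\mu^2_t$ only as a distribution of order $-1$, and so it ignores the regularity of the laws. We start instead from the identity
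\begin{equation}\label{eq:identity}
\mu^1_t-\mu^2_t=-\operatorname{div}\int_0^1\EE\big[Y_t\,\delta_{X^\lambda_t}\big]\dd\lambda,\qquad X^\lambda=X^2+\lambda Y.
\end{equation}
The weight $Y$ has enough time regularity for the measure $\EE[Y_t\delta_{X^\lambda_t}]$ to be as smooth as the laws themselves. This gives
\begin{equation}\label{eq:intro-stab}
\|\mu^1-\mu^2\|_{L^2_TB^{\gamma-1}_{1,\infty}}\lesssim\|b^1-b^2\|_{L^2_T\cC^{\alpha-1}}\qquad\text{for all }\gamma<\frac1{2H}.
\end{equation}
Convolution transfers these $1/(2H)$ derivatives to the kernel, and the threshold moves from $1-1/(2H)$ to $1-1/H$.

Several ingredients come from earlier work. The interpolation $X^\lambda$ and the use of the norm $\cC^{\alpha-1}$ are from \cite{GHM}. The solution theory of \eqref{eq:SDE}, and the conditional estimate \eqref{eq:P} below, are from \cite{GG}. The regularity of a single law is from \cite{AGRT}, and the freezing argument behind it goes back to \cite{DR,Romito}. We reprove the last two facts in the local form that we need, by a one-scale version of the martingale decomposition in L\^e's stochastic sewing lemma \cite{Le}. What is new, to our knowledge, is estimate \eqref{eq:intro-stab}, the resulting well-posedness theory, and the counterexamples.

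Three questions remain open here: the endpoint $\theta=1-1/(q'H)$ for $q<\infty$; sharpness for time-independent kernels when $d=1$; and propagation of chaos in the new range (see \cite{GLM} for the range of \cite{GG}).

Section \ref{sec:results} states the results and gives examples. Section \ref{sec:SDE} is devoted to \eqref{eq:SDE} and proves \eqref{eq:intro-stab}. The general theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:conv} treats convolutional drifts, including the counterexamples. Two elementary lemmas are kept in Appendix \ref{app}.

\subsection{Notation and standard facts}

The horizon $T$ is finite and arbitrary. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $H,d,T$ and the exponents at hand; other dependences are indicated. The conjugate exponent of $q$ is $q'$, and $\|\cdot\|_m$ is the norm of $L^m(\Omega)$.

\subsubsection{Function spaces}
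Let $(\Delta_j)_{j\geq-1}$ be Littlewood--Paley blocks with even kernels. We use the Besov spaces $\cC^\alpha=B^\alpha_{\infty,\infty}$ and $\cB^\gamma=B^\gamma_{1,\infty}$, with norms
\[
\|u\|_{\cC^\alpha}=\sup_j2^{j\alpha}\|\Delta_ju\|_{L^\infty},\qquad\|u\|_{\cB^\gamma}=\sup_j2^{j\gamma}\|\Delta_ju\|_{L^1}.
\]
Both norms are lower semicontinuous under convergence of tempered distributions. A bounded function $u$ \emph{has frequency $2^j$} if its spectrum lies in the support of the symbol of $\Delta_j$. In that case, by \cite[Lemmas 2.1 and 2.4]{BCD},
\begin{equation}\label{eq:bernstein}
\|Du\|_{L^\infty}\lesssim2^j\|u\|_{L^\infty},\qquad\text{and, if }j\geq0,\quad\|P_vu\|_{L^\infty}\lesssim e^{-c4^jv}\|u\|_{L^\infty},
\end{equation}
where $P_v$ is convolution with the centred Gaussian law of covariance $vI_d$.

The space $L^q_T\cC^\alpha$ consists of the maps $b:[0,T]\to\cC^\alpha$ which are strongly measurable in $\cC^{\alpha-1}$ and satisfy $\|b_\cdot\|_{\cC^\alpha}\in L^q(0,T)$. By interpolation they are strongly measurable in $\cC^{\alpha'}$ for each $\alpha'<\alpha$. We write $b\in L^1_TC^1_b$ if $b$ is jointly measurable, $C^1$ in space, and $\int_0^T(\|b_t\|_{L^\infty}+\|Db_t\|_{L^\infty})\dd t<\infty$.

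\subsubsection{Probability measures}
$\cP$ is the set of probability measures on $\RR^d$, and $\cP_p$ is the subset of those with a finite $p$-th moment. The $p$-Wasserstein distance $d_p$ is defined on all of $\cP$, with values in $[0,\infty]$. We set $\langle\mu\rangle_\sigma=1+\|\mu\|_{\cB^\sigma}$.

\subsubsection{Fractional Brownian motion}
We say that $W$ is an $\cF_t$-fBm if the Brownian motion in its Volterra representation is an $\cF_t$-Brownian motion \cite[Chapter 5]{Nualart}. Write $\EE_s=\EE[\,\cdot\,|\cF_s]$. For $s<t$, the variable $W_t-\EE_sW_t$ is then independent of $\cF_s$ and centred Gaussian with covariance $v(s,t)I_d$, where
\begin{equation}\label{eq:LND}
c_H(t-s)^{2H}\leq v(s,t)\leq(t-s)^{2H}.
\end{equation}
Unless another filtration is specified, $\cF_t$ is generated by the initial conditions and $(W_s)_{s\leq t}$. A process adapted to the filtration of $(\xi,W)$ is called \emph{strong}.

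\section{Main results}\label{sec:results}

We first fix the range in which \eqref{eq:SDE} can be solved. Put
\[
\kappa(\alpha)=1-(1-\alpha)H.
\]
A pair $(\rho,\alpha)$ is \emph{admissible} if $\alpha<1$ and $1/2\leq1/\rho<\kappa(\alpha)$. Equivalently, $\rho\in(1,2]$ and $1-1/(\rho'H)<\alpha<1$. A drift is \emph{admissible} if it belongs to $L^\rho_T\cC^\alpha$ for some admissible pair. For such drifts \eqref{eq:SDE} has a unique pathwise solution \cite{GG}; this is recalled in Section \ref{sec:pathwise}.

In what follows $p\in[1,\infty)$, and $\sP$ stands for either $\cP_p$ or $\cP$. The second choice avoids moment assumptions when the drift does not need them.

\begin{defn}\label{def:class}
Let $q\in(1,\infty]$, $\alpha\in\RR$ and $\sigma\geq0$. A map $B:[0,T]\times(\sP\cap\cB^\sigma)\to\cC^\alpha$ belongs to $\cG^{q,\alpha,\sigma}_p$ if $t\mapsto B_t(\mu)$ is strongly measurable in $\cC^{\alpha-1}$ for each $\mu$, and there is a finite-valued $h\in L^q(0,T)$ such that, for all $t,\mu,\nu$,
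\begin{enumerate}[label=\roman*.]
\item $\|B_t(\mu)\|_{\cC^\alpha}\leq h_t\,\langle\mu\rangle_\sigma$;
\item $\|B_t(\mu)-B_t(\nu)\|_{\cC^{\alpha-1}}\leq h_t\big(\|\mu-\nu\|_{\cB^{\sigma-1}}+(\langle\mu\rangle_\sigma+\langle\nu\rangle_\sigma)\,d_p(\mu,\nu)\big)$.
\end{enumerate}
We denote by $\|B\|$ the infimum of $\|h\|_{L^q}$.
\end{defn}

\begin{defn}\label{def:sol}
Let $B\in\cG^{q,\alpha,\sigma}_p$. A continuous process $X$, defined on the same space as $(\xi,W)$, is a \emph{solution} to \eqref{eq:DDSDE} if:
\begin{enumerate}[label=\roman*.]
\item $\mu_t=\cL(X_t)\in\sP\cap\cB^\sigma$ for a.e.\ $t$;
\item the \emph{effective drift} $b^\mu_t=B_t(\mu_t)$ lies in $L^\rho_T\cC^\alpha$ for some $\rho$ such that $(\rho,\alpha)$ is admissible;
\item $X$ is a pathwise solution of \eqref{eq:SDE} with drift $b^\mu$.
\end{enumerate}
\end{defn}

The first two conditions serve to give the equation a meaning. Our main result is the following.

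\begin{thm}\label{thm:main}
Let $H\in(0,1)$, $q\in(1,\infty]$, $p\in[1,\infty)$ and $B\in\cG^{q,\alpha,\sigma}_p$, with
\begin{equation}\label{eq:main}
1-\frac1{2H}<\alpha<1,\qquad0\leq\sigma<\alpha-1+\frac1{q'H}.
\end{equation}
Then, for every $\mu_0=\cL(\xi)\in\sP$, equation \eqref{eq:DDSDE} has a strong solution, and it is unique both pathwise and in law. Moreover $\mu\in L^a_T\cB^\gamma$ whenever $a<\infty$ and
\begin{equation}\label{eq:agamma}
\gamma H<\frac1a<\kappa(\alpha).
\end{equation}
\end{thm}

\begin{rem}
By Lemma \ref{lem:besov}, $\cG^{q,\alpha,0}_p$ consists of the drifts which are bounded in $\cC^\alpha$ and $d_p$-Lipschitz in $\cC^{\alpha-1}$, with constants in $L^q$. It contains the class $\cG^{q,\alpha}_p$ of \cite{GHM} and, when $q=\infty$, their class $\mathcal H^{H,\alpha}_p$. For $\sigma=0$ the integrability required in Definition \ref{def:sol} is automatic, and \eqref{eq:main} is the condition of \cite{GG}, which is weaker than \eqref{eq:GHM}. Thus Theorem \ref{thm:main} contains \cite[Theorem 2.4]{GHM}, and its new content is the case $\sigma>0$. Each $\cG^{q,\alpha,\sigma}_p$ is a vector space that contains (the restrictions of) all drifts in $\cG^{q,\alpha,0}_p$.
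\end{rem}

The solution depends on the data in a Lipschitz way. Let $\|B^1-B^2\|_*$ be the infimum of $\|e\|_{L^q}$ over all $e$ such that $\|B^1_t(\mu)-B^2_t(\mu)\|_{\cC^{\alpha-1}}\leq e_t\langle\mu\rangle_\sigma$ for all $t,\mu$.

\begin{thm}\label{thm:stab}
Assume \eqref{eq:main} and \eqref{eq:agamma}. Let $B^1,B^2\in\cG^{q,\alpha,\sigma}_p$ with $\|B^i\|\leq M$, and let $(\xi^1,\xi^2)$ be independent of $W$, with marginals in $\sP$. The corresponding solutions satisfy
\[
\Big\|\sup_{t\leq T}|X^1_t-X^2_t|\Big\|_p+\|\mu^1-\mu^2\|_{L^a_T\cB^{\gamma-1}}\lesssim_M\|\xi^1-\xi^2\|_p+\|B^1-B^2\|_*.
\]
\end{thm}

For the drift \eqref{eq:conv}, the effective drift $b^\mu_t=f_t\ast\mu_t+g_t$ is defined for every flow of measures. We can therefore state uniqueness without reference to auxiliary exponents.

\begin{thm}\label{thm:conv}
Let $H\in(0,1)$, $q\in(1,\infty]$, and let $B$ be given by \eqref{eq:conv}, with $f\in L^q_T\cC^\theta$, $g\in L^q_T\cC^\beta$ and
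\begin{equation}\label{eq:conv-cond}
\theta>1-\frac1{q'H},\qquad\beta>1-\frac1{(q'\vee2)H}.
\end{equation}
Let $\mu_0\in\cP$ be arbitrary.
\begin{enumerate}[label=\roman*.]
\item Equation \eqref{eq:DDSDE} has a strong solution with admissible effective drift. It is unique, pathwise and in law, among all solutions whose effective drift is admissible or belongs to $L^1_TC^1_b$.
\item For two sets of data with $\|f^i\|_{L^q_T\cC^\theta}+\|g^i\|_{L^q_T\cC^\beta}\leq M$, and any $p\in[1,\infty)$,
\[
\Big\|\sup_{t\leq T}|X^1_t-X^2_t|\Big\|_p\lesssim_M\|\xi^1-\xi^2\|_p+\|f^1-f^2\|_{L^q_T\cC^{\theta-1}}+\|g^1-g^2\|_{L^q_T\cC^{\beta-1}}.
\]
\item If $g=0$, then $b^\mu\in L^1_TC^1_b$ and the equation holds in the classical sense.
\item If $g=0$ and $f$ is a bounded Borel function of $x$ alone, uniqueness holds among all classical solutions adapted to a filtration for which $W$ is an fBm.
\end{enumerate}
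\end{thm}

For $H\in(0,1)$ this contains both theorems of \cite{AGRT} quoted above, because $B^\vartheta_{p,\infty}\subset\cC^{\vartheta-d/p}$. It removes the two extra hypotheses of their uniqueness theorem, namely $\vartheta>1-1/(2H)$ and the boundedness of the initial density.

Our last result shows that the condition on $\theta$ is optimal. Below, $e_1,\dots,e_d$ is the canonical basis.

\begin{thm}\label{thm:sharp}
Let $H\in(0,1)$ and $T>0$. In each of the following cases, \eqref{eq:DDSDE} with $B_t(\mu)=f_t\ast\mu$ has two strong solutions with different laws. Their effective drifts are bounded in $C^1_b$, uniformly in time.
\begin{enumerate}[label=\roman*.]
\item $d\geq2$, $\mu_0=\frac12(\delta_{e_1+e_2}+\delta_{-e_1-e_2})$, and $f$ is a suitable time-independent, odd, divergence-free element of $\cC^{1-1/H}$.
\item $d\geq1$, $\mu_0=\frac12(\delta_{e_1}+\delta_{-e_1})$, and $f$ is a suitable kernel satisfying
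\[
\|f_t\|_{\cC^\theta}\lesssim_\theta t^{-1+(1-\theta)H}\qquad\text{for all }\theta\in\RR,\ t\in(0,T].
\]
In particular $f\in L^\infty_T\cC^{1-1/H}$, and $f\in L^q_T\cC^\theta$ for all $q\in(1,\infty)$ and $\theta<1-1/(q'H)$.
\end{enumerate}
\end{thm}

\begin{rem}
Part ii also shows that the bound on $\sigma$ in \eqref{eq:main} is optimal, up to the endpoint. Indeed, suppose that $\sigma\geq0$ and $\alpha-1+1/(q'H)<\sigma<1/H$. Then $f\ast\mu$ defines an element of $\cG^{q,\alpha,\sigma}_p$ by Lemma \ref{lem:besov}. Both solutions satisfy Definition \ref{def:sol}, by Lemma \ref{lem:lip} and Corollary \ref{cor:law}.
\end{rem}

\subsection{Examples}

\begin{ex}[Integrable and Riesz kernels]
Since $L^r\subset\cC^{-d/r}$, Theorem \ref{thm:conv} applies to $f\in L^q_TL^r$ whenever $1/q+Hd/r<1-H$. In \cite[Theorem 2.7]{GHM} one needs $H\leq1/2$, $1/q+Hd/r<1/2$ and a sufficiently integrable initial density. Kernels with $|f(x)|\lesssim|x|^{-s}$, $0<s<d$, lie in $\cC^{-s}$ and are covered for $H<1/(1+s)$. For the Coulomb kernel in dimension $d\geq2$ this reads $H<1/d$. Bounded measurable kernels are covered for every $H\in(0,1)$.
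\end{ex}

\begin{ex}[Nonlinear and local interactions]
Let $F:\RR^d\times\RR^m\to\RR^d$ be Lipschitz with $F(\cdot,0)$ bounded. Let $f\in\cC^\theta$ be $\RR^m$-valued, with $1-1/H<\theta<1$, and set
\[
B(\mu)(x)=F\big(x,(f\ast\mu)(x)\big).
\]
Fix $\sigma\in(1-\theta,1/H)$. By Lemma \ref{lem:besov},
\[
\|B(\mu)\|_{W^{1,\infty}}\lesssim_{F,f}\langle\mu\rangle_\sigma,\qquad\|B(\mu)-B(\nu)\|_{L^\infty}\lesssim_{F,f}\|\mu-\nu\|_{\cB^{\sigma-1}}.
\]
So $B\in\cG^{\infty,\alpha,\sigma}_p$ for all $\alpha<1$, and \eqref{eq:main} holds for $\alpha$ close to $1$. We may take for $f$ the derivatives of $\delta_0$ up to order $n$, which lie in $\cC^{-d-n}$. This gives well-posedness, from any initial law, for the density dependent drift
\[
F\big(x,\mu(x),D\mu(x),\dots,D^n\mu(x)\big),\qquad H<\frac1{d+n+1}.
\]
\end{ex}

\begin{ex}[Total variation]
Let $H\leq1/2$ and $1-1/(2H)<\alpha<1$. Suppose that $B$ is bounded in $\cC^\alpha$ and that $\|B(\mu)-B(\nu)\|_{\cC^{\alpha-1}}\leq C\|\mu-\nu\|_{TV}$. Since $\alpha-1+1/H>1$, condition \eqref{eq:main} allows some $\sigma>1$ when $q=\infty$. Then $\cB^{\sigma-1}\subset L^1$, so $B\in\cG^{\infty,\alpha,\sigma}_p$ and Theorem \ref{thm:main} applies.
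\end{ex}

\section{SDEs driven by fBm}\label{sec:SDE}

This section deals with \eqref{eq:SDE}. Its goal is Proposition \ref{prop:stab}.

\subsection{Pathwise solutions}\label{sec:pathwise}

For an admissible drift, pathwise solutions are understood as in \cite{GG}. If $\alpha>0$ they are solutions of the integral equation. Otherwise $X-W$ solves a nonlinear Young equation, as in \cite[Definition 3.4]{GHM}; for regular drifts this is again the integral equation. We only use the following result.

\begin{thm}[{\cite[Theorem 1.4 (i), (ii) and Section 3]{GG}}]\label{thm:GG}
Let $(\rho,\alpha)$ be admissible. For $b\in L^\rho_T\cC^\alpha$ and $\xi=x\in\RR^d$, equation \eqref{eq:SDE} has a strong solution, and path-by-path uniqueness holds. If $\|b^i\|_{L^\rho_T\cC^\alpha}\leq M$ and $m\in[1,\infty)$, the solutions with data $(x^i,b^i)$ satisfy
\[
\Big\|\sup_{t\leq T}|X^1_t-X^2_t|\Big\|_m\lesssim_{m,M}|x^1-x^2|+\|b^1-b^2\|_{L^\rho_T\cC^{\alpha-1}}.
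\]
\end{thm}

Admissibility is an open condition in $\alpha$. Applying the theorem with a slightly smaller non-integer $\alpha$ therefore removes any dependence on conventions about measurability or integer exponents. By conditioning, the theorem extends to random initial data independent of $W$.

Fix a Schwartz probability density $\chi$ whose Fourier transform has compact support, and put $b^n_t=n^d\chi(n\,\cdot)\ast b_t$. This operation does not increase any $\cC^\gamma$ norm, and $\|b^n_t-b_t\|_{\cC^{\alpha-1}}\lesssim n^{-1}\|b_t\|_{\cC^\alpha}$. The drift $b^n$ is \emph{band-limited}, meaning that $\Delta_jb^n\equiv0$ for large $j$. Hence $\|b^n_t\|_{C^1_b}\lesssim_n\|b^n_t\|_{\cC^\alpha}$. By Theorem \ref{thm:GG}, the classical solutions with drifts $b^n$ converge to $X$, uniformly in time and in probability. This has three consequences.

First, $X$ does not depend on the admissible pair. Second, it is the classical solution if in addition $b\in L^1_TC^1_b$. Third, $X|_{[0,t]}$ depends only on $b|_{[0,t]}$, so that
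\begin{equation}\label{eq:GGstab}
\Big\|\sup_{r\leq t}|X^1_r-X^2_r|\Big\|_m\lesssim_{m,M}\|\xi^1-\xi^2\|_m+\|b^1-b^2\|_{L^\rho(0,t;\cC^{\alpha-1})}.
\end{equation}
Taking $b^2=0$ shows that $\sup_t|X_t-\xi|$ has moments of all orders. Thus $t\mapsto\cL(X_t)$ is $d_p$-continuous, and stays in $\sP$ if it starts there.

\subsection{Averaging at a single frequency}

Let $W$ be an $\cF_t$-fBm. Consider a process $X=X_0+\varphi+W$, where $X_0$ is $\cF_0$-measurable and $\varphi$ is continuous, adapted and integrable. We write $\EE_sX_r$ for $X_0+\EE_s\varphi_r+\EE_sW_r$. Let $I\subset[0,T]$ be a compact interval, $\rho\in[1,\infty)$ and $k\in L^\rho(I)$. We say that $X$ is \emph{$(\rho,k)$-controlled on $I$} if
\begin{equation}\label{eq:P}
\EE_s|\varphi_t-\EE_s\varphi_t|\leq(t-s)^H\|k\|_{L^\rho(s,t)}\quad\text{a.s., for all }s<t\text{ in }I.
\end{equation}
This property is preserved by convex combinations. To verify it we use that $\EE_s|Z-\EE_sZ|\leq2\EE_s|Z-Z'|$ for every $\cF_s$-measurable $Z'$.

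\begin{lem}\label{lem:lip}
If $b\in L^1_TC^1_b$, the solution of \eqref{eq:SDE} is $(1,k)$-controlled on $[0,T]$ with $k_r=C_b\|Db_r\|_{L^\infty}$, for some finite constant $C_b$.
\end{lem}

\begin{proof}
Fix $s$, and let $e(t)$ be the essential supremum of the left side of \eqref{eq:P}; it is a continuous function of $t$. Comparing $b_r(X_r)$ with $b_r(\EE_sX_r)$ gives
\[
e(t)\leq2\int_s^t\|Db_r\|_{L^\infty}\big(e(r)+\sqrt d\,(r-s)^H\big)\dd r.
\]
Gr\"onwall's lemma concludes the proof.
\end{proof}

To the frequency $2^j$ we attach a time step slightly longer than $2^{-j/H}$. Given $\delta\in(0,1)$, $j\geq-1$ and $a\in[1,\infty)$, set
\[
\eps_j=T\,2^{-(j+1)(1-\delta)/H},\qquad\omega_j(a)=2^{j\delta}(\eps_j\wedge|I|)^{1/a}.
\]
If $\gamma H<1/a$, we can choose $\delta$ and $\eta\in(0,1/a)$ so small that $\gamma+\delta<(1-\delta)(1/a-\eta)/H$. Then
\begin{equation}\label{eq:sum}
\sum_{j\geq-1}2^{j\gamma}\omega_j(a)\leq|I|^\eta\sum_{j\geq-1}2^{j(\gamma+\delta)}\eps_j^{1/a-\eta}\lesssim|I|^\eta.
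\end{equation}
Whenever we invoke \eqref{eq:sum}, $\delta$ is chosen in this way. The letter $\eta$ denotes a positive number that depends only on the exponents and may decrease from line to line.

\begin{lem}\label{lem:core}
Let $X$ be $(\rho,k)$-controlled on $I$. Let $(Y_t)_{t\in I}$ be a real, continuous, adapted process with
\[
\|Y_t\|_2\leq y,\qquad\|Y_t-Y_s\|_2\leq\|\ell\|_{L^\rho(s,t)}\qquad\text{for all }s<t\text{ in }I.
\]
Set $\Gamma=y(1+\|k\|_{L^\rho(I)})+\|\ell\|_{L^\rho(I)}$. For each $j\geq-1$ the following hold.
\begin{enumerate}[label=\roman*.]
\item There is a function $G_j$ on $I$, depending on $(X,Y)$ only through $(y,k,\ell)$, such that
\[
|\EE[u(X_r)Y_r]|\leq\|u\|_{L^\infty}G_j(r),\qquad\|G_j\|_{L^a(I)}\lesssim\Gamma\,\omega_j(a),
\]
for all $r\in I$, all $u$ of frequency $2^j$ and all $a\in[\rho,\infty)$.
\item If $\rho\in(1,2]$ and $u_r$ has frequency $2^j$ for each $r$, then
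\[
\Big\|\int_Iu_r(X_r)Y_r\dd r\Big\|_2\lesssim\Gamma\,\omega_j(\rho')\,\|u\|_{L^\rho(I;L^\infty)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $t_i=\min I+i\eps_j$, $I_0=I\cap[t_0,t_1]$, and $I_i=I\cap(t_i,t_{i+1}]$ for $i\geq1$. Put $s_i=t_{(i-1)\vee0}$. We prove part i in the stronger form
\begin{equation}\label{eq:cond}
\big\|\EE_{s_i}[u(X_r)Y_r]\big\|_2\leq\|u\|_{L^\infty}G_j(r),\qquad r\in I_i.
\end{equation}
On $I_0$ we take $G_j=y$. This covers all of $I$ when $\eps_j\geq|I|$, in particular when $j=-1$.

Now let $r\in I_i$ with $i\geq1$, and write $s=s_i$. Then $j\geq0$ and $\eps_j\leq r-s\leq2\eps_j$; note that $2^j\eps_j^H\asymp2^{j\delta}$. Set $\tilde X_r=X_0+\EE_s\varphi_r+W_r$. By \eqref{eq:LND} and \eqref{eq:bernstein},
\[
|\EE_su(\tilde X_r)|=|(P_{v(s,r)}u)(\EE_sX_r)|\lesssim e^{-c4^{j\delta}}\|u\|_{L^\infty}\lesssim\eps_j\|u\|_{L^\infty}.
\]
By \eqref{eq:bernstein} and \eqref{eq:P},
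\[
\EE_s|u(X_r)-u(\tilde X_r)|\lesssim2^{j\delta}\|k\|_{L^\rho(s,r)}\|u\|_{L^\infty}.
\]
Since $\EE_s[u(X_r)Y_r]=Y_s\,\EE_su(X_r)+\EE_s[u(X_r)(Y_r-Y_s)]$, we obtain \eqref{eq:cond} with
\[
G_j=C\big(y\eps_j+y2^{j\delta}\|k\|_{L^\rho(J_i)}+\|\ell\|_{L^\rho(J_i)}\big)\quad\text{on }I_i,\qquad J_i=I_{i-1}\cup I_i.
\]
For $a\geq\rho$ we have $\sum_i\|k\|^a_{L^\rho(J_i)}\leq2\|k\|^a_{L^\rho(I)}$, and likewise for $\ell$. As $|I_i|\leq\eps_j\wedge|I|$ for all $i\geq0$, the bound on $\|G_j\|_{L^a(I)}$ follows.

For part ii, let $F_i=\int_{I_i}u_r(X_r)Y_r\dd r$ and $D_i=F_i-\EE_{s_i}F_i$. Since $\rho'\geq\rho$, \eqref{eq:cond} and H\"older's inequality give
\[
\Big\|\sum_i\EE_{s_i}F_i\Big\|_2\leq\int_I\|u_r\|_{L^\infty}G_j(r)\dd r\lesssim\Gamma\,\omega_j(\rho')\|u\|_{L^\rho(I;L^\infty)}.
\]
If $l\geq i+2$, then $D_i$ is $\cF_{s_l}$-measurable, hence orthogonal to $D_l$. Therefore
\[
\Big\|\sum_iD_i\Big\|_2^2\leq3\sum_i\|F_i\|_2^2\leq3y^2(\eps_j\wedge|I|)^{2/\rho'}\sum_i\|u\|^2_{L^\rho(I_i;L^\infty)}.
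\]
The last sum is at most $\|u\|^2_{L^\rho(I;L^\infty)}$, because $\rho\leq2$.
\end{proof}

\begin{cor}\label{cor:law}
Let $X$ be $(\rho,k)$-controlled on $I$, let $a\in[\rho,\infty)$, and let $\gamma H<1/a$. Then
\[
\|\cL(X_\cdot)\|_{L^a(I;\cB^\gamma)}\lesssim|I|^\eta(1+\|k\|_{L^\rho(I)}).
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:core}.i with $Y=1$ and $u=\Delta_j\phi$, where $\|\phi\|_{L^\infty}\leq1$. By duality, $\|\Delta_j\cL(X_r)\|_{L^1}\lesssim G_j(r)$. Multiply by $2^{j\gamma}$, sum over $j$ and use \eqref{eq:sum}.
\end{proof}

\subsection{Regularity of the laws}

For the rest of Section \ref{sec:SDE}, $(\rho,\alpha)$ is admissible. Since $(1-\alpha)H<1/\rho'$, estimate \eqref{eq:sum} is available with $\gamma=1-\alpha$ and $a=\rho'$.

\begin{lem}\label{lem:apriori}
There is $\tau_0>0$, depending only on $\rho,\alpha,H,d,T$, with the following property. Let $b\in L^\rho_T\cC^\alpha$ be band-limited and let $k_r\geq\|b_r\|_{\cC^\alpha}$. If $|I|\leq\tau_0$ and $\|k\|_{L^\rho(I)}\leq1$, then the solution of \eqref{eq:SDE} is $(\rho,k)$-controlled on $I$.
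\end{lem}

\begin{proof}
Let $\Lambda$ be the least constant such that $X$ is $(\rho,\Lambda k)$-controlled on $I$. It is finite by Lemma \ref{lem:lip}. Fix $s<t$ in $I$, and write $\varphi_t-\varphi_s=\sum_jA_j$ with $A_j=\int_s^t\Delta_jb_r(X_r)\dd r$. We claim that
\begin{equation}\label{eq:Aj}
\EE_s|A_j-\EE_sA_j|\lesssim(1+\Lambda)\,2^{j(1-\alpha)}\omega_j(\rho')\,(t-s)^H\|k\|_{L^\rho(s,t)},
\end{equation}
where $\omega_j$ refers to the interval $[s,t]$.

Suppose first that $2^j(t-s)^H\leq1$. Then $t-s\lesssim\eps_j$, so $(t-s)^{1/\rho'}\lesssim\omega_j(\rho')$. The left side of \eqref{eq:Aj} is at most
\[
2\int_s^t\|D\Delta_jb_r\|_{L^\infty}\EE_s|X_r-\EE_sX_r|\dd r\lesssim2^{j(1-\alpha)}(1+\Lambda)(t-s)^H\|k\|_{L^1(s,t)},
\]
and H\"older's inequality gives \eqref{eq:Aj}.

Suppose next that $2^j(t-s)^H>1$. Apply Lemma \ref{lem:core}.ii on $[s,t]$ with $Y=\mathbf 1_U$, where $U\in\cF_s$. Here $\Gamma\leq\PP(U)^{1/2}(1+\Lambda)$. As $U$ is arbitrary, we get
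\[
(\EE_s|A_j|^2)^{1/2}\lesssim(1+\Lambda)2^{-j\alpha}\omega_j(\rho')\|k\|_{L^\rho(s,t)}\quad\text{a.s.}
\]
This implies \eqref{eq:Aj}, since $1<2^j(t-s)^H$.

Summing \eqref{eq:Aj} by means of \eqref{eq:sum} yields $\Lambda\leq C|I|^\eta(1+\Lambda)$. Hence $\Lambda\leq1$ once $C\tau_0^\eta\leq1/2$.
\end{proof}

The next statement is a local version of \cite[Theorem 1.2]{AGRT}.

\begin{prop}\label{prop:law}
Let $b\in L^\rho_T\cC^\alpha$, and let $\mu_t$ be the law of the solution of \eqref{eq:SDE} at time $t$, for an arbitrary initial law. Let $a\in[\rho,\infty)$ and $\gamma H<1/a$. If $|I|\leq\tau_0$ and $\|b\|_{L^\rho(I;\cC^\alpha)}\leq1$, then
\[
\|\langle\mu_\cdot\rangle_\gamma\|_{L^a(I)}\lesssim|I|^\eta.
\]
In particular $\mu\in L^a_T\cB^\gamma$.
\end{prop}

\begin{proof}
For the approximations $b^n$ the estimate follows from Lemma \ref{lem:apriori} and Corollary \ref{cor:law}, uniformly in $n$. It passes to the limit by lower semicontinuity and Fatou's lemma. Finally, finitely many such intervals cover $[0,T]$.
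\end{proof}

\subsection{Stability of the laws}

We can now prove the central estimate of the paper.

\begin{prop}\label{prop:stab}
Let $\|b^i\|_{L^\rho_T\cC^\alpha}\leq M$, and let $\mu^i_t$ be the law at time $t$ of the solution $X^i$ with data $(\xi^i,b^i)$, $i=1,2$. Let $a\in[\rho,\infty)$ and $\gamma H<1/a$. Then, for $0\leq t'<t\leq T$,
\begin{equation}\label{eq:stab}
\|\mu^1-\mu^2\|_{L^a(t',t;\cB^{\gamma-1})}\lesssim_M(t-t')^\eta\big(\|\xi^1-\xi^2\|_1+\|b^1-b^2\|_{L^\rho(0,t;\cC^{\alpha-1})}\big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reductions.} By approximation, as in the previous proof, we may assume that the drifts are band-limited. By conditioning on $(\xi^1,\xi^2)$ and Minkowski's inequality, we may assume that the initial data are deterministic. Let $E$ be the bracket in \eqref{eq:stab}, and set
\[
Y=X^1-X^2,\qquad k_r=\max_i\|b^i_r\|_{\cC^\alpha},\qquad e_r=\|b^1_r-b^2_r\|_{\cC^{\alpha-1}},\qquad\ell=Ek+e.
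\]
By \eqref{eq:GGstab}, $y:=\sup_{r\leq t}\|Y_r\|_2\leq C_ME$.

Let $\tau_1\leq\tau_0$ be a constant, fixed in Step 2. We can split $[t',t]$ into intervals $I$ with $|I|\leq\tau_1$ and $\|k\|_{L^\rho(I)}\leq1$, whose number is bounded in terms of $M$. It suffices to treat one of them. On it we have $\|\ell\|_{L^\rho(I)}\leq2E$. By Lemma \ref{lem:apriori} and convexity, each $X^\lambda=X^2+\lambda Y$, $\lambda\in[0,1]$, is $(\rho,k)$-controlled on $I$.

\emph{Step 2: time regularity of $Y$.} For $r_1<r_2$ in $I$,
\begin{equation}\label{eq:Y}
Y_{r_2}-Y_{r_1}=\int_0^1\!\int_{r_1}^{r_2}Db^1_r(X^\lambda_r)Y_r\dd r\dd\lambda+\int_{r_1}^{r_2}(b^1_r-b^2_r)(X^2_r)\dd r.
\end{equation}
Let $\Lambda$ be the least constant such that $\|Y_{r_2}-Y_{r_1}\|_2\leq\Lambda\|\ell\|_{L^\rho(r_1,r_2)}$ for all such $r_1,r_2$. It is finite by \eqref{eq:Y}, because the drifts are band-limited and $y\leq C_ME$.

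Decompose $Db^1$ and $b^1-b^2$ into blocks. Their sup norms at time $r$ are bounded by $C2^{j(1-\alpha)}k_r$ and $2^{j(1-\alpha)}e_r$ respectively. Apply Lemma \ref{lem:core}.ii on $[r_1,r_2]$, componentwise. For the first integral the weight is $Y$, and $\Gamma\leq2(C_M+\Lambda)E$. For the second the weight is $1$, and $\Gamma\leq2$. Summing by \eqref{eq:sum},
\begin{align*}
\|Y_{r_2}-Y_{r_1}\|_2&\lesssim|I|^\eta\big((C_M+\Lambda)E\|k\|_{L^\rho(r_1,r_2)}+\|e\|_{L^\rho(r_1,r_2)}\big)\\
&\leq|I|^\eta(1+C_M+\Lambda)\|\ell\|_{L^\rho(r_1,r_2)}.
\end{align*}
Thus $\Lambda\leq C\tau_1^\eta(1+C_M+\Lambda)$. We fix $\tau_1$ with $C\tau_1^\eta\leq1/2$, so that $\Lambda\leq1+C_M$. Consequently Lemma \ref{lem:core} applies on $I$ to $X^\lambda$ and to each component of $Y$, with $\Gamma\lesssim_ME$ and with functions $G_j$ that do not depend on $\lambda$.

\emph{Step 3: duality.} Let $\|\phi\|_{L^\infty}\leq1$. The precise form of \eqref{eq:identity} is
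\[
\langle\Delta_j(\mu^1_r-\mu^2_r),\phi\rangle=\int_0^1\EE\big[\nabla\Delta_j\phi(X^\lambda_r)\cdot Y_r\big]\dd\lambda.
\]
The function $\nabla\Delta_j\phi$ has frequency $2^j$ and sup norm at most $C2^j$. By Lemma \ref{lem:core}.i, $\|\Delta_j(\mu^1_r-\mu^2_r)\|_{L^1}\lesssim2^jG_j(r)$. Therefore
\[
\|\mu^1-\mu^2\|_{L^a(I;\cB^{\gamma-1})}\lesssim\sum_j2^{j\gamma}\|G_j\|_{L^a(I)}\lesssim_ME\sum_j2^{j\gamma}\omega_j(a)\lesssim E\,|I|^\eta.\qedhere
\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Write $\kappa=\kappa(\alpha)$. Condition \eqref{eq:main} says that $1/2<\kappa<1$ and $1/q+\sigma H<\kappa$. Fix any $\rho$ such that
\begin{equation}\label{eq:rho}
\max\Big\{\frac12,\frac1q+\sigma H\Big\}<\frac1\rho<\kappa,\qquad\text{and set}\quad\frac1{a_0}=\frac1\rho-\frac1q.
\end{equation}
Then $(\rho,\alpha)$ is admissible, $a_0\in[\rho,\infty)$, and $\sigma H<1/a_0$. So Propositions \ref{prop:law} and \ref{prop:stab} apply with $(a,\gamma)=(a_0,\sigma)$. We are free to take $1/\rho$ as close to $\kappa$ as we wish.

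\subsection{Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\|B\|\leq M$. For $b\in L^\rho_T\cC^\alpha$, let $\mu^b_t$ be the law at time $t$ of the solution of \eqref{eq:SDE} with initial law $\mu_0$. Define
\[
\Phi(b)_t=B_t(\mu^b_t).
\]
By Proposition \ref{prop:law}, Lemma \ref{lem:meas} and H\"older's inequality, $\Phi$ maps $L^\rho_T\cC^\alpha$ to itself. Its fixed points are the effective drifts of the solutions with $b^\mu\in L^\rho_T\cC^\alpha$.

\emph{Step 1: an invariant set.} Suppose that $|I|\leq\tau_0$ and $\|b\|_{L^\rho(I;\cC^\alpha)}\leq1$. Definition \ref{def:class}.i and Proposition \ref{prop:law} give $\|\Phi(b)\|_{L^\rho(I;\cC^\alpha)}\leq CM|I|^\eta$. Hence there is $\tau=\tau(M)\leq\tau_0$ such that
\begin{equation}\label{eq:inv}
|I|\leq\tau,\quad\|b\|_{L^\rho(I;\cC^\alpha)}\leq1\qquad\Longrightarrow\qquad\|\Phi(b)\|_{L^\rho(I;\cC^\alpha)}\leq\tfrac12.
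\end{equation}
So $\Phi$ preserves the set
\[
\cS=\big\{b\in L^\rho_T\cC^\alpha:\ \|b\|_{L^\rho(I;\cC^\alpha)}\leq1\text{ whenever }|I|\leq\tau\big\}.
\]
This set is bounded in $L^\rho_T\cC^\alpha$. By lower semicontinuity and Fatou's lemma, it is complete for the norm of $L^\rho_T\cC^{\alpha-1}$.

Every fixed point $b$ of $\Phi$ lies in $\cS$. Otherwise, by shrinking an interval, we could find $I$ with $|I|\leq\tau$ and $\|b\|_{L^\rho(I;\cC^\alpha)}=1$, which contradicts \eqref{eq:inv}.

\emph{Step 2: contraction.} Let $b^1,b^2\in\cS$, and let $\mu^i$ be the laws of the solutions of \eqref{eq:SDE} with data $(\xi^i,b^i)$. We allow $\xi^1\neq\xi^2$ for later use. For $I=[t',t]$ with $|I|\leq\tau$, Definition \ref{def:class}.ii and H\"older's inequality bound $\|B(\mu^1)-B(\mu^2)\|_{L^\rho(I;\cC^{\alpha-1})}$ by
\[
M\Big(\|\mu^1-\mu^2\|_{L^{a_0}(I;\cB^{\sigma-1})}+\big\|\langle\mu^1\rangle_\sigma+\langle\mu^2\rangle_\sigma\big\|_{L^{a_0}(I)}\sup_{r\leq t}d_p(\mu^1_r,\mu^2_r)\Big).
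\]
We estimate the first term by Proposition \ref{prop:stab}, and the second by Proposition \ref{prop:law} and \eqref{eq:GGstab}. The result is
\begin{equation}\label{eq:local}
\|B(\mu^1)-B(\mu^2)\|_{L^\rho(I;\cC^{\alpha-1})}\leq C_M|I|^\eta\big(\|\xi^1-\xi^2\|_p+\|b^1-b^2\|_{L^\rho(0,t;\cC^{\alpha-1})}\big).
\end{equation}
Choose $n$ with $T/n\leq\tau$ and $C_M(T/n)^\eta\leq1/4$. Put $T_l=lT/n$, and introduce the equivalent norm
\[
\tn{b}=\max_{1\leq l\leq n}2^{-l}\|b\|_{L^\rho(T_{l-1},T_l;\cC^{\alpha-1})}.
\]
Since $\|b\|_{L^\rho(0,T_l;\cC^{\alpha-1})}\leq2^{l+1}\tn{b}$, estimate \eqref{eq:local} yields
\begin{equation}\label{eq:contraction}
\tn{B(\mu^1)-B(\mu^2)}\leq\|\xi^1-\xi^2\|_p+\tfrac12\tn{b^1-b^2}.
\end{equation}
Taking $\xi^1=\xi^2$, we see that $\Phi$ is a contraction on $\cS$. By Step 1 it has exactly one fixed point in $L^\rho_T\cC^\alpha$.

\emph{Step 3: conclusion.} The strong solution of \eqref{eq:SDE} driven by the fixed point solves \eqref{eq:DDSDE}. Now take two solutions with initial law $\mu_0$, possibly on different spaces. Choose $1/\rho$ in \eqref{eq:rho} so close to $\kappa$ that both effective drifts lie in $L^\rho_T\cC^\alpha$. Both are fixed points of $\Phi$, so they coincide. Theorem \ref{thm:GG} then gives pathwise uniqueness and uniqueness in law. Finally, if \eqref{eq:agamma} holds, choose $\rho\leq a$ and apply Proposition \ref{prop:law}.
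\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Choose $\rho\leq a$ in \eqref{eq:rho}. The effective drifts $b^i=B^i(\mu^i)$ belong to $\cS$, which depends only on $M$ and the fixed parameters. By Proposition \ref{prop:law},
\[
\|B^1(\mu^2)-B^2(\mu^2)\|_{L^\rho_T\cC^{\alpha-1}}\leq\|B^1-B^2\|_*\,\|\langle\mu^2\rangle_\sigma\|_{L^{a_0}(0,T)}\lesssim_M\|B^1-B^2\|_*.
\]
Combined with \eqref{eq:contraction} for $B=B^1$, this gives
\[
\tn{b^1-b^2}\leq\tfrac12\tn{b^1-b^2}+\|\xi^1-\xi^2\|_p+C_M\|B^1-B^2\|_*.
\]
Absorb the first term on the right. Then insert the resulting bound on $b^1-b^2$ into \eqref{eq:GGstab} and \eqref{eq:stab}.
\end{proof}

\section{The convolutional case}\label{sec:conv}

\subsection{Subcritical kernels}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We take $\sP=\cP$. Let $\alpha_*=1-1/((q'\vee2)H)$. By \eqref{eq:conv-cond},
\[
\alpha_*-\theta<\frac1{q'H}-\frac1{(q'\vee2)H}\leq\frac1{2H}.
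\]
So we can choose $\alpha\in(\alpha_*,\beta\wedge1)$ such that $\sigma:=(\alpha-\theta)\vee0<1/(2H)$. Condition \eqref{eq:main} holds, because $\alpha$ and $\theta$ both exceed $1-1/(q'H)$. As $\theta+\sigma\geq\alpha$, Lemma \ref{lem:besov} shows that $B\in\cG^{q,\alpha,\sigma}_p$, with $h_t=C(\|f_t\|_{\cC^\theta}+\|g_t\|_{\cC^\beta})$. It also gives
\[
\|B^1-B^2\|_*\lesssim\|f^1-f^2\|_{L^q_T\cC^{\theta-1}}+\|g^1-g^2\|_{L^q_T\cC^{\beta-1}}.
\]
Existence and part ii now follow from Theorems \ref{thm:main} and \ref{thm:stab}.

\emph{Uniqueness in part i.} Let $X$ be a solution whose effective drift is admissible or in $L^1_TC^1_b$. Choose $a\geq2$ with $\sigma H<1/a<\kappa(\alpha)-1/q$. Then $\mu\in L^a_T\cB^\sigma$. This follows from Proposition \ref{prop:law} in the first case, and from Lemma \ref{lem:lip} and Corollary \ref{cor:law} in the second. Hence $b^\mu\in L^\rho_T\cC^\alpha$, where $1/\rho=\max\{1/2,1/q+1/a\}<\kappa(\alpha)$. By Section \ref{sec:pathwise}, $X$ is the pathwise solution for the pair $(\rho,\alpha)$. So it is a solution in the sense of Definition \ref{def:sol}, and Theorem \ref{thm:main} applies.

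\emph{Part iii.} We may assume that $\theta<1$. Choose $\gamma$ and $a$ with $(1-\theta)H<\gamma H<1/a<1/q'$. Then choose $\tilde\alpha\in(\theta,1)$ with $\kappa(\tilde\alpha)>\max\{1/2,1/a\}$. Theorem \ref{thm:main} applies with the exponents $(\tilde\alpha,\tilde\alpha-\theta)$ in place of $(\alpha,\sigma)$. It gives a solution with $\mu\in L^a_T\cB^\gamma$, which by part i is the one already constructed. Thus $f\ast\mu\in L^1_T\cC^{\theta+\gamma}\subset L^1_TC^1_b$.

\emph{Part iv.} Let $X$ be such a classical solution, and let $b_t=f\ast\mu_t$. Since $b$ is bounded, $\EE_s|X_r-\EE_sX_r|\lesssim_f(r-s)^H$. For $\gamma\in[0,1)$, consider the statement
\[
(\mathrm A_\gamma)\qquad|b_t(x)-b_t(x')|\leq k_t|x-x'|^\gamma\quad\text{for a.e. }t,\text{ with }k\in L^{1/\kappa(\gamma)}(0,T).
\]
It is true for $\gamma=0$. Assume $(\mathrm A_\gamma)$ and put $\rho=1/\kappa(\gamma)$, so that $1/\rho'=(1-\gamma)H$. By the inequalities of Jensen and H\"older,
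\[
\EE_s|\varphi_t-\EE_s\varphi_t|\lesssim_f(t-s)^{\gamma H}\|k\|_{L^1(s,t)}\leq(t-s)^H\|k\|_{L^\rho(s,t)}.
\]
Corollary \ref{cor:law} gives $\mu\in L^\rho_T\cB^{\tilde\gamma}$ for every $\tilde\gamma<\gamma+1/H-1$. In particular $\mu_t$ has a density and $b_t$ is continuous, for a.e.\ $t$. Moreover $b\in L^\rho_T\cC^{\tilde\gamma}$. So $(\mathrm A_{\tilde\gamma})$ holds for all such $\tilde\gamma\in(\gamma,1)$.

Since $1/H-1>0$, finitely many steps lead to $\kappa(\tilde\gamma)>1/2$. At that point $(\rho\wedge2,\tilde\gamma)$ is admissible and $\tilde\gamma>0$, so part i applies.
\end{proof}

\subsection{A critical time-independent kernel}

Both counterexamples use frequencies $N\in\pi/2+2\pi\ZZ$, for which
\begin{equation}\label{eq:trig}
\cos N=0,\qquad\sin(N(1+x))=\cos(Nx),\qquad\cos(N(1+x))=-\sin(Nx).
\end{equation}
The law of $\xi+W_t$ has no Fourier component at these frequencies, so $\xi+W$ is a solution with zero effective drift. A displacement of the two atoms of $\mu_0$ creates such components, and we make it grow at a rate that is not integrable at $t=0$. Turning a growing linear mode into a second solution is a familiar scheme in fluid dynamics \cite{JS,ABC}.

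\begin{proof}[Proof of Theorem \ref{thm:sharp}.i]
We take $d=2$; any further components of $f$ are set to zero. Let
\[
N_n=\frac\pi2\,5^n,\qquad E_n(t)=\EE\cos(N_nW^1_t)=e^{-N_n^2t^{2H}/2},\qquad n\geq0.
\]
Each $N_n$ satisfies \eqref{eq:trig}. For $A>0$ define
\[
f(x)=\big(F(x_2),F(x_1)\big),\qquad F(x)=-A\sum_nN_n^{1/H-1}\sin(N_nx).
\]
The series is lacunary, so $f\in\cC^{1-1/H}$. Clearly $f$ is odd and divergence-free, and $\xi+W$ is a solution.

Lacunarity also gives, for $t\in(0,T]$,
\[
\sum_nN_n^{1/H+1}E_n(t)\lesssim t^{-1-H},\qquad\lambda(t):=A\sum_nN_n^{1/H}E_n(t)^2\gtrsim\frac At.
\]
For the second bound, keep only the first $n$ with $N_nt^H\geq1$. Fix $A$ so large that $\lambda(t)\geq30/t$. For a small $\eps\in(0,1)$, set
\[
\zeta(t)=\eps\exp\Big(-\int_t^T\lambda(s)\dd s\Big)\leq\eps\,(t/T)^{30}.
\]
This function is increasing, and $\zeta(0)=0$. Constants below may depend on $A$, but not on $\eps$.

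\emph{Step 1: a fixed point problem.} In $C([0,T])^{\NN}$, with the product topology, consider the closed convex set
\[
\cK=\big\{w=(w_n)_n:\ |w_n(t)|\leq N_n^{-5/(4H)}\zeta(t)^{3/2}\text{ for all }n,t\big\}.
\]
For $w\in\cK$ define
\[
R=A\sum_nN_n^{1/H-1}E_nw_n,\qquad m(t)=\zeta(t)\Big(1+\int_0^t\frac{R(s)}{\zeta(s)}\dd s\Big),\qquad u_n=AN_n^{1/H-1}(N_nE_nm+w_n).
\]
We have $|R|\lesssim\zeta^{3/2}$, so $\zeta/2\leq m\leq2\zeta$ for small $\eps$. Also $m'=\lambda m+R=\sum_nu_nE_n$ and $m(0)=0$. Since $t^{-1-H}\lesssim\zeta(t)^{-1/15}$,
\begin{equation}\label{eq:L}
L(t):=\sup_{s\leq t}\sum_nN_n|u_n(s)|\lesssim\zeta(t)^{9/10}.
\end{equation}
The function $\psi_t(x)=\sum_nu_n(t)\cos(N_nx)$ has sup norm and Lipschitz constant at most $L(t)$. Let $(z^1,z^2)$ solve
\begin{equation}\label{eq:z}
z^1_t=\int_0^t\psi_s(W^2_s+z^2_s)\dd s,\qquad z^2_t=\int_0^t\psi_s(W^1_s+z^1_s)\dd s,
\end{equation}
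and define
\[
(\cT w)_n(t)=\EE\sin\big(N_n(W^1_t+z^1_t)\big)-N_nE_n(t)m(t).
\]
We claim that
\begin{equation}\label{eq:claim}
|(\cT w)_n(t)|\lesssim N_n^{-5/(4H)}\zeta(t)^{8/5}.
\end{equation}
For small $\eps$ this implies $\cT\cK\subset\cK$. To prove the claim, fix $n$ and $t>0$, and abbreviate $N=N_n$, $\zeta=\zeta(t)$, $L=L(t)$.

\emph{Step 2: the case $N\leq\zeta^{-H/20}$.} Let $\tilde z=\int_0^t\psi_s(W^2_s)\dd s$. This variable is independent of $W^1$, and its mean is $\int_0^t\sum_lu_lE_l\dd s=m(t)$. Moreover $|\tilde z|\leq TL$ and $|z^1_t-\tilde z|\leq(TL)^2$. By independence, $\EE\sin(N(W^1_t+\tilde z))=E_n(t)\,\EE\sin(N\tilde z)$. Hence
\[
|(\cT w)_n(t)|\leq N\,\EE|z^1_t-\tilde z|+\EE|\sin(N\tilde z)-N\tilde z|\lesssim N^2\zeta^{9/5}.
\]
Since $N^{2+5/(4H)}\leq N^{4/H}\leq\zeta^{-1/5}$, we obtain \eqref{eq:claim}.

\emph{Step 3: the case $N>\zeta^{-H/20}$.} Let $\tau=N^{-3/(4H)}$. For small $\eps$ we have $\tau\leq\zeta^{3/80}\leq t$ and $\tau L\leq1/2$. Let $\hat W^1_s$ be the conditional expectation of $W^1_s$ given $W^1|_{[0,t-\tau]}$. Let $(\hat z^1,\hat z^2)$ solve \eqref{eq:z} with $\hat W^1$ in place of $W^1$. It agrees with $(z^1,z^2)$ up to time $t-\tau$. The quantities $D_i=\sup_{s\leq t}\EE|z^i_s-\hat z^i_s|$ satisfy
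\[
D_1\leq\tau LD_2,\qquad D_2\leq\tau L(\tau^H+D_1),
\]
so $D_1\leq2\tau^{2+H}L^2$. The gain of two powers of $\tau$ is the reason for using two coordinates.

The variable $W^1_t-\hat W^1_t$ is independent of $(\hat W^1_t,\hat z^1_t)$, and it is Gaussian with variance at least $c_H\tau^{2H}$. Note that $N^2\tau^{2H}=N^{1/2}$ and $N\tau^{2+H}\leq N^{-5/(4H)}$. Consequently
\[
\big|\EE\sin\big(N(W^1_t+z^1_t)\big)\big|\leq e^{-c_HN^{1/2}/2}+2N^{-5/(4H)}L^2.
\]
Since $t\geq\tau$, we also have $NE_n(t)m(t)\leq2Ne^{-N^{1/2}/2}$. The two exponential terms are at most $CN^{-5/(4H)}N^{-36/H}$, and $N^{-36/H}\leq\zeta^{9/5}$. Together with \eqref{eq:L}, this proves \eqref{eq:claim}.

\emph{Step 4: the second solution.} If $w^k\to w$ in $\cK$, dominated convergence shows that the corresponding $m$, and each $u_n$, converge uniformly. As $|u_n|\lesssim1/N_n$, the functions $\psi$ converge uniformly too. By Gr\"onwall's lemma so do the solutions of \eqref{eq:z}. Thus $\cT$ is continuous. The functions $m$ and $z^1$ are Lipschitz in time, uniformly over $\cK$. So, for each $n$, the family $\{(\cT w)_n:w\in\cK\}$ is bounded and equicontinuous, and $\cT\cK$ is relatively compact. By the Schauder--Tychonoff theorem $\cT$ has a fixed point. For this fixed point,
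\begin{equation}\label{eq:fixed}
u_n(t)=AN_n^{1/H-1}\,\EE\sin\big(N_n(W^1_t+z^1_t)\big).
\end{equation}

Let $X$ solve \eqref{eq:SDE} with initial law $\mu_0$ and drift
\[
b_t(x)=\big(U_t(x_2),U_t(x_1)\big),\qquad U_t(x)=\sum_nu_n(t)\sin(N_nx).
\]
By \eqref{eq:L}, $b$ is bounded in $C^1_b$. The law of $X$ is invariant under $x\mapsto-x$ and under exchange of the coordinates. On the event $\xi=(1,1)$ we have $X^i=1+W^i+z^i$, by \eqref{eq:trig}. Therefore, for $i=1,2$,
\[
\EE\sin(N_nX^i_t)=0,\qquad\EE\cos(N_nX^i_t)=-\EE\sin\big(N_n(W^1_t+z^1_t)\big).
\]
By \eqref{eq:fixed}, $F\ast\cL(X^i_t)=U_t$, that is, $f\ast\cL(X_t)=b_t$. So $X$ solves \eqref{eq:DDSDE}. Its effective drift is not zero, because $\int_0^T\sum_nu_nE_n\dd s=m(T)>0$. Hence its law differs from that of $\xi+W$.
\end{proof}

\subsection{Time-dependent kernels}

When the kernel may depend on time, we can choose the effective drift first and recover the kernel by division.

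\begin{proof}[Proof of Theorem \ref{thm:sharp}.ii]
It suffices to treat $d=1$. Let $t_*=T\wedge(32\pi)^{-1/H}$. For $t\in(0,t_*]$, let $N_t$ be the least element of $\pi/2+2\pi\ZZ$ with $N_t\geq t^{-H}/16$. Then $N_t\leq t^{-H}/8$. Set
\[
b_t(x)=t^2\sin(N_tx)\quad\text{for }t\in(0,t_*],\qquad b_t=0\quad\text{otherwise}.
\]
This drift is bounded in $C^1_b$. Let $X$ solve \eqref{eq:SDE} with drift $b$ and initial law $\mu_0$. The law of $X_t$ is even. On the event $\xi=1$ we have $X=1+W+z$, where, for $t\leq t_*$,
\[
z_t=\int_0^ts^2\cos\big(N_s(W_s+z_s)\big)\dd s,\qquad|z_t|\leq\frac{t^3}3\leq t^H.
\]
For $s\leq t_*$ and $\lambda\in[0,1]$,
\[
\EE\big|1-\cos\big(N_s(W_s+\lambda z_s)\big)\big|\leq N_s\cdot2s^H\leq\tfrac14.
\]
In particular $\EE z_t\geq t^3/4$. Put $m_t=\EE\cos(N_tX_t)$. Using \eqref{eq:trig} and $\EE\sin(N_tW_t)=0$, we find
\[
-m_t=N_t\int_0^1\EE\big[z_t\cos\big(N_t(W_t+\lambda z_t)\big)\big]\dd\lambda\geq N_t\Big(\frac{t^3}4-\frac{t^3}{12}\Big)=\frac{N_tt^3}6.
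\]
Define $f_t=b_t/m_t$ for $t\in(0,t_*]$, and $f_t=0$ otherwise. Then
\[
\|f_t\|_{\cC^\theta}\lesssim_\theta t^{-1}N_t^{\theta-1}\lesssim_\theta t^{-1+(1-\theta)H}.
\]
Since $\sin(N_t\,\cdot)\ast\cL(X_t)=m_t\sin(N_t\,\cdot)$, we have $f_t\ast\cL(X_t)=b_t$, so $X$ solves \eqref{eq:DDSDE}. The process $\xi+W$ is a solution as well, by \eqref{eq:trig}. The two laws differ, because $\EE\cos(N_t(\xi+W_t))=0\neq m_t$.
\end{proof}

\appendix
\section{Two elementary lemmas}\label{app}

\begin{lem}\label{lem:besov}
Let $\theta,\gamma\in\RR$, let $\mu,\nu\in\cP$, and let $\pi$ be a finite signed measure. Then
\[
\|\mu\|_{\cB^0}\lesssim1,\qquad\|\mu-\nu\|_{\cB^{-1}}\lesssim d_1(\mu,\nu),\qquad\|f\ast\pi\|_{\cC^{\theta+\gamma}}\lesssim\|f\|_{\cC^\theta}\|\pi\|_{\cB^\gamma}.
\]
\end{lem}

\begin{proof}
The kernel $K_j$ of $\Delta_j$ satisfies $\|K_j\|_{L^1}\lesssim1$ and $\|K_j(\cdot-x)-K_j(\cdot-x')\|_{L^1}\lesssim2^j|x-x'|$. Integrating against $\mu$, and against a coupling of $\mu$ and $\nu$, gives the first two bounds. The third follows from Young's inequality and the identity $\Delta_j(f\ast\pi)=\sum_{|i-j|\leq1}\Delta_if\ast\Delta_j\pi$.
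\end{proof}

\begin{lem}\label{lem:meas}
Let $B\in\cG^{q,\alpha,\sigma}_p$. Let $t\mapsto\mu_t\in\sP$ be $d_p$-continuous, with $\mu_t\in\cB^\sigma$ for a.e.\ $t$. Then $t\mapsto B_t(\mu_t)$ is strongly measurable in $\cC^{\alpha-1}$.
\end{lem}

\begin{proof}
By lower semicontinuity, the sets $Q_R=\{t:\|\mu_t\|_{\cB^\sigma}\leq R\}$, $R\in\NN$, are compact. Their union has full measure. For $s,t\in Q_R$,
\[
\|\Delta_j(\mu_t-\mu_s)\|_{L^1}\lesssim\min\{2^jd_1(\mu_t,\mu_s),\,R2^{-j\sigma}\},
\]
so $\mu$ is continuous from $Q_R$ to $\cB^{\sigma-1}$. Approximate $\mu|_{Q_R}$ by step functions $\mu^n$ with values in $\{\mu_s:s\in Q_R\}$, uniformly in both $\cB^{\sigma-1}$ and $d_p$. Each $t\mapsto B_t(\mu^n_t)$ is strongly measurable. By Definition \ref{def:class}.ii, these maps converge pointwise to $B_t(\mu_t)$ in $\cC^{\alpha-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo. Non-uniqueness of Leray solutions of the forced Navier--Stokes equations. \emph{Ann. of Math.} 196 (2022), 415--455.

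\bibitem{AGRT} L. Anzeletti, L. Galeati, A. Richard and E. Tanr\'e. On the density of singular SDEs with fractional noise and applications to McKean--Vlasov equations. arXiv:2506.11900.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BLM} O. Butkovsky, K. L\^e and T. Matsuda. Strong well-posedness and path-by-path uniqueness for fractional SDEs with integrable drifts. arXiv:2611.16344.

\bibitem{BM} O. Butkovsky and L. Mytnik. Weak uniqueness for singular stochastic equations. arXiv:2405.13780.

\bibitem{CG} R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016), 2323--2366.

\bibitem{CJM} P.-E. Chaudru de Raynal, J.-F. Jabir and S. Menozzi. Multidimensional stable driven McKean--Vlasov SDEs with distributional interaction kernel: a regularization by noise perspective. arXiv:2205.11866.

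\bibitem{CDFM} M. Coghi, J.-D. Deuschel, P. K. Friz and M. Maurelli. Pathwise McKean--Vlasov theory with additive noise. \emph{Ann. Appl. Probab.} 30 (2020), 2355--2392.

\bibitem{DR} A. Debussche and M. Romito. Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014), 575--596.

\bibitem{GG} L. Galeati and M. Gerencs\'er. Solution theory of fractional SDEs in complete subcritical regimes. \emph{Forum Math. Sigma} 13 (2025). arXiv:2207.03475.

\bibitem{GHM} L. Galeati, F. A. Harang and A. Mayorcas. Distribution dependent SDEs driven by additive fractional Brownian motion. \emph{Probab. Theory Related Fields} 185 (2023), 251--309. Statement numbers refer to the arXiv version of May 2021.

\bibitem{GLM} L. Galeati, K. L\^e and A. Mayorcas. Quantitative propagation of chaos for singularly interacting particle systems driven by fractional Brownian motion. Preprint, 2024.

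\bibitem{Han} Y. Han. Solving McKean--Vlasov SDEs via relative entropy. arXiv:2204.05709.

\bibitem{HRZ} Z. Hao, M. R\"ockner and X. Zhang. Distribution-flow dependent SDEs driven by (fractional) Brownian motion and Navier--Stokes equations. arXiv:2405.19034.

\bibitem{HCR} E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883.

\bibitem{JS} H. Jia and V. \v Sver\'ak. Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space? \emph{J. Funct. Anal.} 268 (2015), 3734--3766.

\bibitem{Le} K. L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}, second edition. Springer, 2006.

\bibitem{Romito} M. Romito. A simple method for the existence of a density for stochastic evolutions with rough coefficients. \emph{Electron. J. Probab.} 23 (2018).

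\end{thebibliography}

\end{document}
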